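\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{introex}{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathfrak D}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\til}{\widetilde}
\newcommand{\rat}{\dashrightarrow}
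\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Polyhedral divisors and equivariant morphisms]
{Polyhedral Divisors and \\ Arbitrary Equivariant Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all equivariant morphisms, dominant or not, between normal
affine varieties with effective torus action in terms of proper polyhedral
divisors. This turns the correspondence of Altmann and Hausen into an
equivalence of categories without any restriction on the morphisms.
An analogous equivalence holds for divisorial fans and non-affine varieties.
\end{abstract}

\maketitle

\section*{Introduction}

We determine the equivariant morphisms between normal varieties with an
effective torus action from their polyhedral data. Altmann and
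Hausen~\cite{AH} showed that the affine varieties of this kind are those
coming from proper polyhedral divisors, or pp-divisors. Their main theorem
gives a faithful, essentially surjective functor. This functor is not full.
After inverting the modifications of the base, they obtain an equivalence
for the \emph{dominant} equivariant morphisms \cite[Cor.~8.14]{AH}.

The description of the objects has since been extended to non-affine
varieties~\cite{AHS} and to other ground fields \cite{La,Gi,MN1,MN2}.
Less is known about morphisms. Mart\'inez-N\'u\~nez~\cite{MN1} treats the
dominant ones over any field. The largest class covered so far seems to be
that of the survey~\cite{AIPSV}, where the equivalence is stated for
\emph{orbit dominating} morphisms $\varphi\colon X\to X'$, that is, those
for which $T'\cdot\varphi(X)$ is dense in $X'$. This excludes every morphism
into a proper invariant closed subvariety of the target.

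Here is an outline of our results. A pp-divisor on a semiprojective variety
$Y$ can be viewed as a piecewise linear map $u\mapsto\D(u)$ from a cone
$\omega\subset M_\Q$ to the semiample divisors on $Y$. It defines the variety
$$
\fX(\D)\;=\;\Spec\bigoplus_{u\in\omega\cap M}\Gamma(Y,\cO(\D(u))).
$$
In~\cite{AH}, a map $\D\to\D'$ consists of a dominant morphism
$\psi\colon Y\to Y'$, a lattice homomorphism $F$ with
$F^*\omega'\subset\omega$, and a system $f$ of rational functions, subject
to an inequality between divisors. We drop dominance and add a fourth
datum: a face of the fiber polyhedron of $\D'$ at the generic point of
$\psi(Y)$, recorded by its normal cone $\lambda$. The conditions on $F$ and
the inequality are imposed only on $\lambda$. We call these quadruples
\emph{maps}. The cone $\lambda$ also defines a contraction
$Y'\to Y'_\lambda$. Letting $\psi$ be a rational map to $Y'_\lambda$
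instead, we arrive at \emph{weak maps}.

\begin{introex}
The pp-divisor $\D'=[0,1]\otimes\{0\}$ on the affine line describes $\K^2$
with the $\K^*$-action of weights $1,-1$. The first coordinate axis is
described by $Y=\Spec\K$ and $\omega=\Q_{\ge0}$. Its inclusion is given by
$$
\psi(Y)=\{0\},\qquad F=\id,\qquad \lambda=\Q_{\ge0},\qquad f(\chi^1)=1,
$$
where $\lambda$ belongs to the vertex $0$ of $[0,1]$. Since
$\omega'=\Q\not\subset\omega$, this inclusion is not a composition of
triples as in~\cite{AH} and inverses of modifications, even if one admits
non-dominant $\psi$.
\end{introex}

The following statement collects Theorems~\ref{thm:weak}, \ref{thm:loc}
and~\ref{thm:fans}. The ground field is algebraically closed, of any
characteristic. A \emph{fraction} is the inverse of a modification followed
by a map.

\begin{introthm}
Consider normal varieties with effective torus action, together with all
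equivariant morphisms between them.
\begin{enumerate}
\item The assignment $\D\mapsto\fX(\D)$ is an equivalence from the category
of pp-divisors and weak maps to the category of affine such varieties.
\item It also induces an equivalence onto this category from the category of
pp-divisors and maps, localized at the modifications.
\item The category of divisorial fans and maps, localized at the
modifications, is equivalent to the category of all such varieties.
\end{enumerate}
In {\rm(ii)} and {\rm(iii)}, every morphism is a product of two fractions.
\end{introthm}

No localization occurs in~(i), and the composition of weak maps is given by
an explicit rule. The number two in~(ii) is optimal. One fraction suffices
if the target is toric or of dimension at most two, but it does not for a
certain threefold of complexity one; see Section~\ref{sec:ex}. Thus, unlike
in the dominant case, the localization has no calculus of fractions. We get
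around this by multiplying with a representation on which the torus acts
generically freely, a device familiar from equivariant intersection
theory~\cite{EG}.

\tableofcontents

\section{Polyhedral divisors and their contractions}

In this section, we fix the notation and attach a contraction of the base to
every subcone of the weight cone.

Varieties are integral, separated and of finite type over an algebraically
closed field $\K$. Points need not be closed. Cones are rational polyhedral,
and divisors have rational coefficients. By $N$ and $M$ we denote dual
lattices, possibly zero, and $T=\Spec\K[M]$. A \emph{$T$-variety} is a normal
variety with a $T$-action whose scheme-theoretic kernel is trivial. An
\emph{equivariant morphism} from a $T$-variety $X$ to a $T'$-variety $X'$ is
a morphism $\varphi\colon X\to X'$ together with a homomorphism
$F\colon N\to N'$ such that $\varphi$ is equivariant for the associated
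homomorphism $T\to T'$. We write $F^*\colon M'\to M$ for the dual of~$F$.

Let $Y$ be a normal semiprojective variety; so $Y$ is projective over the
variety $Y_0=\Spec\Gamma(Y,\cO)$. Let $\sigma\subset N_\Q$ be a pointed cone
with dual cone $\omega$. Consider a sum $\D=\sum\Delta_P\otimes P$ over the
prime divisors of $Y$, where the $\Delta_P\subset N_\Q$ are polyhedra with
tail cone $\sigma$, almost all equal to $\sigma$. It is a \emph{pp-divisor}
if the divisors
$$
\D(u)\;=\;\sum\min\langle u,\Delta_P\rangle\,P,\qquad u\in\omega,
$$
are $\Q$-Cartier and semiample, and big for $u$ in the interior of $\omega$.
For a semiample divisor, being big means that its contraction is birational.
Set
$$
\cA=\bigoplus_{u\in\omega\cap M}\cO(\D(u))\chi^u,\quad
A=\Gamma(Y,\cA),\quad \til X=\Spec_Y\cA,\quad X=\fX(\D)=\Spec A.
$$
Thus $A\subset\K(Y)[M]$, and there are morphisms $\pi\colon\til X\to Y$ and
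$r\colon\til X\to X$. The data of further pp-divisors $\D'$, $\D''$ carry
the corresponding primes. We use the following result; see
\cite[Thms.~3.1 and~3.4]{AH}, and \cite[Thm.~1.2]{MN1} for arbitrary fields.

\begin{theorem}\label{thm:AH}
For every pp-divisor $\D$, the scheme $\fX(\D)$ is an affine $T$-variety.
Every affine $T$-variety is of this form.
\end{theorem}

Applied over affine open subsets of $Y$, this shows that $\til X$ is a
$T$-variety with good quotient $\pi$. By bigness, $r$ is birational. By
semiampleness, $\cA$ is integral over the $\cO_Y$-subalgebra generated by
$A$. Hence $(r,\pi)\colon\til X\to X\times_{Y_0}Y$ is finite, and $r$ is
proper and surjective.

A \emph{modification} of $Y$ is a projective birational morphism
$\kappa\colon Y_1\to Y$ with $Y_1$ normal. The pp-divisor $\kappa^*\D$ with
the evaluations $\kappa^*(\D(u))$ has the same algebra $A$ as~$\D$.

Homogeneous elements are understood to be nonzero. For
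$s=a\chi^u\in\K(Y)[M]$ with $u\in\omega$, put $E(s):=\ddiv(a)+\D(u)$. Then
$s\in A$ if and only if $E(s)\ge0$. If $s'$ has degree $u'\in\omega$, then
\begin{equation}\label{eq:prod}
E(ss')=E(s)+E(s')+\delta(u,u'),\qquad
\delta(u,u'):=\D(u+u')-\D(u)-\D(u').
\end{equation}
For $y\in Y$, let $\Lambda_y$ be the normal quasifan of the fiber polyhedron
$\sum_{P\ni y}\Delta_P$; it subdivides $\omega$. By \cite[Lemma~1.4]{AH},
the divisor $\delta(u,u')$ is effective, and its support misses $y$ exactly
when $u$ and $u'$ lie in a common cone of~$\Lambda_y$.

Now let $\lambda\subset\omega$ be any cone. Subdivide it into cones on which
$\D$ is linear, let $u_1,\dots,u_m\in M$ be a list of generators of these
cones, and put
\begin{equation}\label{eq:H}
H:=\sum_j\D(u_j),\qquad
\vartheta_\lambda\colon Y\to Y_\lambda:=\Proj\bigoplus_{n\ge0}\Gamma(Y,\cO(nH)).
\end{equation}
The variety $Y_\lambda$ is normal and projective over $Y_0$, and we have
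$\vartheta_{\lambda*}\cO_Y=\cO_{Y_\lambda}$. A complete curve is contracted
if and only if all $\D(u)$ with $u\in\lambda$ have degree zero on it. By the
rigidity lemma, $\vartheta_\lambda$ depends only on $\lambda$, and for
$\mu\subset\lambda$ there is an induced morphism $Y_\lambda\to Y_\mu$. In
particular, each $\D(u)$ with $u\in\lambda$ is $\Q$-linearly equivalent to
the pullback of a semiample divisor on~$Y_\lambda$.

\begin{lemma}\label{lem:descent}
Let $E$ be a divisor on $Y$ which is $\Q$-linearly equivalent to the
pullback of a $\Q$-Cartier divisor on $Y_\lambda$. Suppose that $E$ is
effective, or that $\Supp E$ misses some fiber of $\vartheta_\lambda$.
\begin{enumerate}
\item We have $E=\vartheta_\lambda^*\bar E$ for a unique $\Q$-Cartier
divisor $\bar E$.
\item A point $z$ lies outside $\Supp\bar E$ if and only if $\Supp E$ misses
$\vartheta_\lambda^{-1}(z)$.
\item If $E\ge0$, then $\bar E\ge0$ and
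$\Supp E=\vartheta_\lambda^{-1}(\Supp\bar E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\vartheta_\lambda$ is proper with
$\vartheta_{\lambda*}\cO_Y=\cO_{Y_\lambda}$, the local ring $\cO_z$ of
$z\in Y_\lambda$ consists of the functions in $\K(Y)$ that are regular along
$\vartheta_\lambda^{-1}(z)$. Write $nE=\vartheta_\lambda^*E_0+\ddiv(h)$ with
$E_0$ Cartier. In both cases $h$ is regular along the generic fiber, so
$h\in\K(Y_\lambda)$. This gives $\bar E$. The other claims follow by
applying the description of $\cO_z$ to a local equation of $n\bar E$ and to
its inverse.
\end{proof}

\section{Invariant subvarieties}

In this section, we express the homogeneous prime ideals of $A$, and then
the field-valued points of $X$, in terms of $\D$. The statements refine the
description of orbits in \cite[Sections~7 and~10]{AH}. We need them for
non-closed points and prove them directly.

\begin{definition}\label{def:center}
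A \emph{center} of $\D$ is a pair $(\lambda,z)$, where $\lambda\in\Lambda_y$
and $z=\vartheta_\lambda(y)$ for some $y\in Y$. A \emph{frame} at
$(\lambda,z)$ is a homogeneous $s\in\K(Y)[M]$ with
$$
\deg s\in\lambda,\qquad \Supp E(s)\cap\vartheta_\lambda^{-1}(z)=\emptyset .
$$
We write $G(\lambda,z)$ for the multiplicative group generated by the frames.
\end{definition}

Two frames of the same degree differ by a factor from $\cO_z^*$. By
Lemma~\ref{lem:descent}, a frame $s$ defines a divisor $\bar E(s)$ on
$Y_\lambda$ whose support misses $z$. By the same lemma and semiampleness,
every $u\in\lambda$ has a positive multiple which is the degree of a frame
lying in~$A$.

\begin{lemma}\label{lem:local}
Let $y\in Y$. The homogeneous primes $\fq$ of the stalk $\cA_y$ lying over
the maximal ideal $\mathfrak m_y$ correspond bijectively to the cones
$\lambda\in\Lambda_y$. A homogeneous $s\in\cA_y$ lies outside $\fq$ if and
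only if $\deg s\in\lambda$ and $y\notin\Supp E(s)$.
\end{lemma}

\begin{proof}
Let $\lambda\in\Lambda_y$. In each degree $u$, the elements violating the
condition form, together with zero, either $\cA_{y,u}$ or
$\mathfrak m_y\cA_{y,u}$. By~\eqref{eq:prod}, a product satisfies the
condition if and only if both factors do. So we obtain a homogeneous prime
over~$\mathfrak m_y$, from which $\lambda$ can be recovered.

Conversely, let $\fq$ be given. If $y\in\Supp E(s)$, then
$s^n\in\mathfrak m_y\cA_y$ as soon as $n\D(\deg s)$ is Cartier, so
$s\in\fq$. Two elements with $y\notin\Supp E(s)$ and positively proportional
degrees have powers that differ by a unit. Hence $\fq$ has the stated form
for some subset $\lambda\subset\omega$ which contains $0$ and is stable
under positive scaling. By~\eqref{eq:prod}, primality says that
$$
u,u'\in\lambda\iff u+u'\in\lambda
\text{ and $u,u'$ lie in a common cone of }\Lambda_y .
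$$
Let $u\in\lambda$, and let $\mu\in\Lambda_y$ be the smallest cone containing
$u$. For $u'\in\mu$ and small $\varepsilon>0$, we have
$u-\varepsilon u'\in\mu$, whence $u'\in\lambda$. Thus $\lambda$ is a union
of cones of $\Lambda_y$. Relative interior points $u_1,u_2$ of two of these
cones lie in a common cone. So the smallest cone containing $u_1+u_2$
contains both of them, and it lies in $\lambda$. Therefore $\lambda$ is a
single cone of~$\Lambda_y$.
\end{proof}

\begin{proposition}\label{prop:primes}
The centers $(\lambda,z)$ of $\D$ correspond bijectively to the homogeneous
primes $\fp\subset A$. A homogeneous element of $A$ lies outside $\fp$ if
and only if it is a frame at $(\lambda,z)$. Let $B$ be the ring obtained
from $A$ by inverting these elements. Then $B_0=\cO_z$, and the group of
homogeneous units of $B$ is $G(\lambda,z)$.
\end{proposition}

\begin{proof}
Given $(\lambda,z)$, choose $y$ over $z$ with $\lambda\in\Lambda_y$. Take
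$\fq$ as in Lemma~\ref{lem:local} and put $\fp:=\fq\cap A$. By
Lemma~\ref{lem:descent}~(iii), the homogeneous elements outside $\fp$ are
the frames in $A$. So $\fp$ does not depend on~$y$.

Every homogeneous prime $\fp$ arises in this way. Indeed, as $r$ is
surjective, $\fp$ is the contraction of a prime of some $\cA_y$ over
$\mathfrak m_y$. The homogeneous elements of the latter generate a
homogeneous prime with the same contraction.

An element of $B_0$ is a quotient $s/t$ of elements of $A$ of equal degree,
where $t$ is a frame. Its divisor $E(s)-E(t)$ is effective along
$\vartheta_\lambda^{-1}(z)$, so $B_0\subset\cO_z$. Conversely,
by~\eqref{eq:H}, an element of $\cO_z$ has the form $a/b$ with
$a,b\in\Gamma(Y,\cO(nH))$ and $y\notin\Supp(\ddiv(b)+nH)$. For
$u:=\sum u_j$, the divisor $\D(u)-H$ is effective, and its support misses
$y$ because $\lambda\in\Lambda_y$. Hence $a\chi^{nu}\in A$ and
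$b\chi^{nu}\in A\setminus\fp$. This proves $B_0=\cO_z$.

The degrees of the homogeneous elements outside $\fp$ generate $\lambda$,
and the point $z\in Y_\lambda$ is determined by its local ring. So $\fp$
determines $(\lambda,z)$.

Finally, every homogeneous unit of $B$ is a quotient of two frames. Let $s$
be any frame, and choose a frame $t\in A$ of degree $n\deg s$ with $n>0$.
Then $s^n/t\in\cO_z^*$, so $s^n$ is a unit of $B$. Since $B$ is normal and
$s$ lies in its fraction field, $s$ is a unit of~$B$.
\end{proof}

\begin{corollary}\label{cor:points}
Let $L\supset\K$ be a field. The $\K$-algebra homomorphisms
$\xi\colon A\to L$ correspond bijectively to the triples $(\psi,\lambda,f)$
of the following kind: $\psi\colon\Spec L\to Y_\lambda$ is a $\K$-morphism
whose image $z$ gives a center $(\lambda,z)$, and
$f\colon G(\lambda,z)\to L^*$ is a homomorphism that equals $\psi^*$ on
$\cO_z^*$. For homogeneous $s\in A$, we have $\xi(s)=f(s)$ if $s$ is a
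frame, and $\xi(s)=0$ otherwise.
\end{corollary}

\begin{proof}
The homogeneous elements of $\ker\xi$ generate a homogeneous prime $\fp$.
The $\xi$ with given $\fp$ are the homomorphisms $B/\fp B\to L$. Choose
$s_1,\dots,s_d\in G(\lambda,z)$ whose degrees form a basis of
$\deg G(\lambda,z)$. Then $G(\lambda,z)$ is the product of $\cO_z^*$ and the
free abelian group on the $s_i$. By Proposition~\ref{prop:primes},
$B/\fp B$ is the ring of Laurent polynomials in the $s_i$ over the residue
field of $z$. The assertion follows.
\end{proof}

\section{Maps of pp-divisors}

In this section, we introduce the two notions of morphism between
pp-divisors and state the results for affine varieties. Let $\D$ and $\D'$
be pp-divisors on $Y$ and $Y'$, and let $\eta\in Y$ be the generic point.

\begin{definition}\label{def:weak}
A \emph{weak map} $\D\to\D'$ is a quadruple $\alpha=(\psi,F,\lambda,f)$ with
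the following properties.
\begin{enumerate}
\item $F\colon N\to N'$ is a homomorphism, and $\lambda\subset\omega'$ is a
cone with $F^*\lambda\subset\omega$.
\item $\psi\colon Y\rat Y'_\lambda$ is a rational map, defined in
codimension one, and $(\lambda,z)$ is a center of $\D'$, where
$z:=\psi(\eta)$.
\item $f\colon G(\lambda,z)\to\K(Y)^*$ is a homomorphism that equals
$\psi^*$ on $\cO_z^*$.
\item For all $u\in\lambda$ we have $\alpha^*\D'(u)\le\D(F^*u)$. Here, for
any frame $s$ at $(\lambda,z)$ of degree $nu$ with $n>0$,
$$
\alpha^*\D'(u)\;:=\;\tfrac1n\bigl(\psi^*\bar E(s)-\ddiv f(s)\bigr).
$$
\end{enumerate}
\end{definition}

The pullback in~(iv) exists because $z\notin\Supp\bar E(s)$, and by~(iii)
the result is independent of $s$. As in the proof of
Corollary~\ref{cor:points}, giving $f$ amounts to giving $\dim\lambda$
nonzero rational functions on~$Y$.

\begin{definition}\label{def:comp}
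Let $\alpha=(\psi,F,\lambda,f)\colon\D\to\D'$ and
$\alpha'=(\psi',F',\lambda',f')\colon\D'\to\D''$ be weak maps. Replace $Y'$
by a modification on which $\psi'$ is a morphism, and choose $y'\in Y'$ over
$\psi(\eta)$ with $\lambda\in\Lambda_{y'}$. For $u\in\lambda'$, consider the
effective divisor $R(u):=\D'(F'^*u)-\alpha'^*\D''(u)$. Put
$$
\lambda''\;:=\;\{u\in\lambda';\ F'^*u\in\lambda,\ y'\notin\Supp R(u)\},
$$
and let $z''\in Y''_{\lambda''}$ be the image of $\psi'(y')$. The
\emph{composition} $\alpha'\circ\alpha$ is $(\psi'',F'F,\lambda'',f'')$,
where
$$
f''(s)\;:=\;f\bigl(f'(s)\chi^{F'^*\deg s}\bigr)
\qquad\text{for } s\in G(\lambda'',z''),
$$
and $\psi''$ is determined by $\psi''(\eta)=z''$ and $\psi''^*=f''$ on
$\cO_{z''}^*$.
\end{definition}

That this rule is well defined is part of our first result, which is proved
in Section~\ref{sec:pf1}.

\begin{theorem}\label{thm:weak}
The weak maps $\D\to\D'$ correspond bijectively to the equivariant morphisms
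$(\varphi,F)\colon\fX(\D)\to\fX(\D')$. For $s\in A'$ homogeneous of degree
$u$, the correspondence reads
\begin{equation}\label{eq:phi}
\varphi^*(s)\;=\;
\begin{cases}
f(s)\chi^{F^*u}&\text{if $s$ is a frame at }(\lambda,z),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Definition~\ref{def:comp} describes the composition of morphisms. Hence
$\fX$ is an equivalence from the category of pp-divisors and weak maps to
the category of normal affine varieties with effective torus action and all
equivariant morphisms.
\end{theorem}

\begin{remark}
By~\eqref{eq:phi}, the morphism $\varphi$ alone carries the same information
as $\psi$, $\lambda$, $f$ and the restriction of $F^*$ to
$\deg G(\lambda,z)$. So the theorem also covers the convention of
\cite[Def.~8.1]{AH}, where $F$ is only required to exist.
\end{remark}

The second notion is local on the bases and involves no contractions.

\begin{definition}\label{def:map}
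A \emph{map} $\D\to\D'$ is a quadruple $(\psi,F,\lambda,f)$, where
$\psi\colon Y\to Y'$ is a morphism and $\lambda\in\Lambda_{y'}$ for
$y':=\psi(\eta)$, which satisfies Definition~\ref{def:weak} with
$\vartheta_\lambda$ replaced by $\id_{Y'}$. So the frames are now the
homogeneous $s$ with $\deg s\in\lambda$ and $y'\notin\Supp E(s)$, and
$\bar E(s)=E(s)$.
\end{definition}

For dominant $\psi$ and $\lambda=\omega'$, the inequality becomes
$\psi^*\D'(u)\le\D(F^*u)+\ddiv f(\chi^u)$. These are the maps of
\cite[Def.~8.3]{AH}, with the plurifunction $u\mapsto f(\chi^u)$. Among them
are the \emph{modifications} $\kappa^*\D\to\D$, where $\psi=\kappa$, $F=\id$
and $f(\chi^u)=1$.

\begin{corollary}\label{cor:maps}
The maps $\D\to\D'$ correspond bijectively to the equivariant morphisms
$\til X\to\til X'$.
\end{corollary}

\begin{proof}
An equivariant morphism induces a morphism $\psi\colon Y\to Y'$ of the good
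quotients. Fix $\psi$ and $F$, and take affine open sets $U\subset Y$ and
$U'\subset Y'$ with $\psi(U)\subset U'$. The restrictions of $\D$ and $\D'$
are pp-divisors for $\pi^{-1}(U)$ and $\pi'^{-1}(U')$. All contractions of
$U'$ are trivial. So Theorem~\ref{thm:weak} identifies the equivariant
morphisms $\pi^{-1}(U)\to\pi'^{-1}(U')$ over $\psi$ with the pairs
$(\lambda,f)$ as in Definition~\ref{def:map} that satisfy the inequality on
$U$. By~\eqref{eq:phi}, this is compatible with shrinking $U$ and $U'$, and
the claim follows by gluing.
\end{proof}

Thus pp-divisors and maps form a category. Composition is given by the
formulas of Definition~\ref{def:comp}, with $\psi''=\psi'\psi$. Passing to
global functions makes $\fX$ a functor on this category. It is neither full
nor faithful, but both defects disappear on formally inverting the
modifications in the sense of~\cite{GZ}. A \emph{fraction} is a morphism
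$a\circ\kappa^{-1}$ of the localized category, where $a$ is a map and
$\kappa$ a modification.

\begin{theorem}\label{thm:loc}
The functor $\fX$ induces an equivalence from the category of pp-divisors
and maps, localized at the modifications, to the category of normal affine
varieties with effective torus action and all equivariant morphisms. Every
morphism of the localized category is a product of two fractions.
\end{theorem}

The proof is prepared in Section~\ref{sec:models} and carried out in
Section~\ref{sec:pf2}.

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:pf1}

We first establish the bijection and then the rule for composition.

\begin{step}
Weak maps correspond to equivariant morphisms.
\end{step}

Fix $F$. An equivariant morphism is an algebra homomorphism
$\varphi^*\colon A'\to A$ with $\varphi^*(A'_u)\subset A_{F^*u}$. Writing
$\varphi^*(s)=\xi(s)\chi^{F^*u}$, we identify it with a homomorphism
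$\xi\colon A'\to\K(Y)$ such that, for every $s\in A'_u$ with $\xi(s)\ne0$,
\begin{equation}\label{eq:xi}
F^*u\in\omega\qquad\text{and}\qquad\ddiv\xi(s)+\D(F^*u)\ge0 .
\end{equation}
By Corollary~\ref{cor:points}, arbitrary homomorphisms $\xi$ correspond to
triples $(\psi,\lambda,f)$, where $\psi\colon Y\rat Y'_\lambda$ is a
rational map. We must show that~\eqref{eq:xi} holds if and only if
$\alpha=(\psi,F,\lambda,f)$ is a weak map.

Each of the two conditions implies that $F^*\lambda\subset\omega$ and that
$\psi$ is defined in codimension one. Indeed, assume~\eqref{eq:xi}. The
inclusion holds because the degrees of the frames in $A'$ generate
$\lambda$. The case $u=0$ says that the composite
$Y\rat Y'_\lambda\to Y'_0$ is a morphism. Since $Y$ is normal and
$Y'_\lambda$ is projective over $Y'_0$, the map $\psi$ is defined in
codimension one.

So we may assume these two properties. For a frame $s\in A'_u$, we then have
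\begin{equation}\label{eq:key}
\ddiv\xi(s)+\D(F^*u)\;=\;\psi^*\bar E(s)+\bigl(\D(F^*u)-\alpha^*\D'(u)\bigr).
\end{equation}
As $\bar E(s)\ge0$, every weak map satisfies~\eqref{eq:xi}. Conversely,
assume~\eqref{eq:xi}. Let $u\in\lambda$, and let $P\subset Y$ be a prime
divisor with generic point $\eta_P$. By semiampleness, there are $n>0$ and
$s\in A'_{nu}$ with $\psi(\eta_P)\notin\Supp\bar E(s)$. Since $z$
specializes to $\psi(\eta_P)$, the element $s$ is a frame. The divisor $P$
does not occur in $\psi^*\bar E(s)$. So~\eqref{eq:key} shows that its
coefficient in $\D(F^*u)-\alpha^*\D'(u)$ is nonnegative.

\begin{step}
Definition~\ref{def:comp} describes composition.
\end{step}

Let $\varphi,\varphi'$ belong to $\alpha,\alpha'$, and let $\xi$ belong to
$\varphi$. Since $Y'\to Y''_0$ is a morphism, the normalized closure of the
graph of $\psi'$ is a modification of $Y'$. Passing to a modification
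changes neither $A'$ nor $Y'_\lambda$. By Proposition~\ref{prop:primes} and
Lemma~\ref{lem:descent}, it also preserves the centers, their frames and
the divisors $\bar E(s)$. So we may assume that $\psi'$ is a morphism.

Let $\fp''\subset A''$ be the homogeneous prime belonging to
$\xi\circ\varphi'^*$, and let $s\in A''_u$. If $\varphi'^*s\ne0$,
then~\eqref{eq:key} reads
$$
E(\varphi'^*s)\;=\;\psi'^*\bar E(s)+R(u),
$$
with two effective summands. Moreover, $\xi(\varphi'^*s)\ne0$ means that
$F'^*u\in\lambda$ and $y'\notin\Supp E(\varphi'^*s)$. Note also that
$u\in\lambda'$ and $\psi'(y')\notin\Supp\bar E(s)$ together imply
$\varphi'^*s\neq0$, by specialization. Hence
$$
s\notin\fp''\iff u\in\lambda''\text{ and }\psi'(y')\notin\Supp\bar E(s).
$$
By semiampleness, $\lambda''$ is therefore the cone of the center belonging
to $\fp''$. The criterion also shows that the local ring of
$\psi'(y')\in Y''_{\lambda'}$ dominates the ring $B_0$ attached to $\fp''$
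in Proposition~\ref{prop:primes}. So this center is $(\lambda'',z'')$.
Finally, the formula for $f''$ holds on the homogeneous elements of
$A''\setminus\fp''$, and these generate $G(\lambda'',z'')$.

Thus $\fX$ is a fully faithful functor. It is essentially surjective by
Theorem~\ref{thm:AH}. \qed
\setcounter{step}{0}

\section{Models and lifts}\label{sec:models}

In this section, we study when an equivariant morphism comes from a map.

\begin{definition}
A \emph{model} of an affine $T$-variety $X$ is a pp-divisor $\D$ together
with an equivariant isomorphism $\fX(\D)\cong X$. We also refer to it by
$r\colon\til X\to X$. Let $\varphi\colon X\to X'$ be an equivariant morphism.
\begin{enumerate}
\item A \emph{lift} of $\varphi$ is a map between models of $X$ and $X'$
that induces $\varphi$. If one exists, $\varphi$ is called \emph{liftable}.
\item A \emph{rational lift} of $\varphi$ to a model $\til X'$ is an
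equivariant rational map $\ell\colon X\rat\til X'$ with $r'\ell=\varphi$.
\end{enumerate}
\end{definition}

The variety $X$ is equivariantly birational to $T\times Y$. So, for fixed
$F$, equivariant rational maps starting from $X$ are the same as
$\K(Y)$-points of their target. In particular, a rational lift is a lift to
$\til X'$ of the point $\xi\in X'(\K(Y))$ used in Section~\ref{sec:pf1}.

\begin{lemma}\label{lem:iso}
A map inducing an isomorphism $\fX(\D)\to\fX(\D')$ is an isomorphism
followed by a modification.
\end{lemma}

\begin{proof}
The homomorphism $F$ is bijective and $\til X\to\til X'$ is birational. So
$\psi$ is birational and $\lambda=\omega'$. Transporting $\D$ by $F$ and
adding the principal polyhedral divisor $u\mapsto\ddiv f(\chi^u)$ are
isomorphisms. After applying them, we have $F=\id$, $f(\chi^u)=1$ and
$A=A'$. Both $Y$ and $Y'$ are projective over $\Spec A_0$, so $\psi$ is a
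modification. The semiample divisors $\D(u)$ and $\psi^*\D'(u)$ have the
same sections in all multiples. Hence they coincide \cite[Lemma~9.1]{AH}.
\end{proof}

The next statement is a form of the Lang--Nishimura lemma~\cite{Ni}.

\begin{lemma}\label{lem:smooth}
If $\varphi(X)$ meets the smooth locus of $X'$, then $\varphi$ has a
rational lift to every model of $X'$.
\end{lemma}

\begin{proof}
Put $L:=\K(Y)$. The point $\xi$ is a smooth rational point of the integral
scheme $X'_L$. A regular system of parameters at $\xi$ defines a valuation
of the function field of $X'_L$, centered at $\xi$, with residue field $L$.
Its center on $\til X'_L$ exists by properness and is an $L$-point
over~$\xi$.
\end{proof}

We say that an invariant function $w\in\Gamma(X,\cO)$ \emph{splits} $X$ if
$X^\circ:=\{w\ne0\}$ is equivariantly isomorphic to $T\times Q$, for a
variety $Q$ with trivial action. On the base of a pp-divisor for $X$, we
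write likewise $Y^\circ:=\{w\ne0\}$.

\begin{lemma}\label{lem:split}
Let $w$ split the affine $T$-variety $X$. Then every model satisfies
$r^{-1}(X^\circ)=T\times Y^\circ$, and there is a model with $Y^\circ=Q$.
\end{lemma}

\begin{proof}
The characters of $T$ give homogeneous units $t_u\in A[w^{-1}]$ of all
degrees $u\in M$. In particular, $\omega=M_\Q$. On $Y^\circ$, the three
summands of $E(t_u)+E(t_{-u})+\delta(u,-u)=0$ are effective and hence zero.
So $\cA=\bigoplus\cO\,t_u$ on $Y^\circ$, which is the first claim.

By bigness, $\vartheta_\omega$ is birational. By Lemma~\ref{lem:descent},
each $\D(u)$ is the pullback of its direct image on $Y_\omega$. Hence the
direct image of $\D$ is a pp-divisor on $Y_\omega$ with the same algebra.
The divisor $H$ of~\eqref{eq:H} is principal on $Y^\circ$. Therefore
$Y_\omega^\circ=\Spec A_0[w^{-1}]=Q$.
\end{proof}

\begin{lemma}\label{lem:resolve}
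For $j=1,\dots,m$, where $m\ge0$, let $\ell_j\colon X\rat\til X'_j$ be a
rational lift of an equivariant morphism $\varphi_j\colon X\to X'_j$.
\begin{enumerate}
\item There is a model $\til X$ on which all $\ell_j$ become lifts.
\item Suppose that $w$ splits $X$, and let $x\in X^\circ$. Then $\til X$ can
be chosen such that, over an invariant open neighborhood of $x$, it is the
normalized closure of the graph of $(\ell_1,\dots,\ell_m)$.
\end{enumerate}
\end{lemma}

For $m=0$, assertion~(ii) says that $r$ is an isomorphism near~$x$.

\begin{proof}
Start with any pp-divisor for $X$, on a base $Y$. The invariant rational
maps $\pi'_j\ell_j$ define rational maps $\psi_j\colon Y\rat Y'_j$. Their
composites with $Y'_j\to\Spec\Gamma(Y'_j,\cO)$ are morphisms. So the
normalized closure of the graph of $(\psi_1,\dots,\psi_m)$ is a modification
of $Y$. Let $\til X$ be the resulting model. The composite of
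$\til X\rat\til X'_j$ with the finite morphism
$\til X'_j\to X'_j\times Y'_j$ is a morphism. Since $\til X$ is normal,
$\til X\rat\til X'_j$ is a morphism too. Corollary~\ref{cor:maps} now
gives~(i).

For~(ii), start with $Y^\circ=Q$. By Lemma~\ref{lem:split}, the part of
$\til X$ over $X^\circ$ is the normalized closure of the graph of the
$\pi'_j\ell_j$. As the $\ell_j$ are morphisms on it, it is also the
normalized closure of the graph of the~$\ell_j$.
\end{proof}

\section{Proof of Theorem~\ref{thm:loc}}\label{sec:pf2}

Let $\cL$ be the localized category. We construct a quasi-inverse of $\fX$
in five steps. About models we use only that $r$ is proper and birational,
that a map is determined by its morphism $\til X\to\til X'$, and
Lemmas~\ref{lem:iso}, \ref{lem:smooth} and~\ref{lem:resolve}.

For each torus $T$, fix a basis $e_1,\dots,e_k$ of $M$. Let $V$ be the
representation with the weights $e_1,\dots,e_k$ and $-(e_1+\dots+e_k)$, and
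let $w$ be the product of its coordinates. Then
$V^\circ\cong T\times\K^*$. If $T$ acts on a normal variety $Z_1$, not
necessarily effectively, then $V\times Z_1$ with the diagonal action is a
$T$-variety, and it is split by~$w$.

An equivariant morphism $\varphi\colon X\to X'$ factors as
\begin{equation}\label{eq:factor}
X\xrightarrow{\ i\ }V\times X\xrightarrow{\ g\ }
V\times X\times X'\xrightarrow{\ q\ }X',
\end{equation}
where $i$ is the zero section, $g(v,x)=(v,x,\varphi(x))$, and $q$ is the
projection. The two products carry the diagonal action of $T$, and $q$ is
accompanied by $F$. Let $p\colon V\times X\to X$ be the projection, so that
$pi=\id$ and $qg=\varphi p$.

\begin{step}
Rational lifts define morphisms of $\cL$.
\end{step}

Between two models of $X$ there is at most one lift of $\id_X$, and by
Lemma~\ref{lem:iso} it is invertible in $\cL$. By
Lemma~\ref{lem:resolve}~(i), any finitely many models receive such lifts
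from a common one. This yields a transitive system of isomorphisms in $\cL$
between the models of $X$. We use it to identify all of them with one object
$\widehat X$ of~$\cL$.

Every lift of $\varphi$ now gives a morphism $\widehat X\to\widehat X'$,
which does not change when we compose on either side with a lift of the
identity. By Lemma~\ref{lem:resolve}~(i), every rational lift $\ell$ thus
gives a well defined morphism $[\ell]\colon\widehat X\to\widehat X'$. A
dominant $\varphi$ has exactly one rational lift to each model, namely
$r'^{-1}\varphi$. These all give the same morphism, which we
call~$[\varphi]$.

\begin{step}\label{st:proj}
Let $Z=V\times Z_1\times X'$, where $T$ acts on the $T'$-variety $X'$
through a homomorphism $T\to T'$, and let $q\colon Z\to X'$ be the
projection. Let $\alpha$ be a $T$-equivariant morphism from a $T$-variety to
$Z$ which sends the generic point to a point $x\in Z^\circ$. Choose a model
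$\til Z_0\to Z$ that is an isomorphism near $x$, and let $\alpha_0$ be the
unique rational lift of $\alpha$ to it. Then every rational lift $\ell$ of
$q\alpha$ satisfies $[\ell]=[q][\alpha_0]$.
\end{step}

Let $\til X'$ be the target of $\ell$. Apply Lemma~\ref{lem:resolve}~(ii) to
the rational lifts of $\id_Z$ to $\til Z_0$ and of $q$ to $\til X'$. We
obtain a model $\til Z$ with maps to $\til Z_0$ and to $\til X'$. Over a
neighborhood of $x$, it is the normalized closure of the graph of
$r'^{-1}q$, and so it coincides there with $V\times Z_1\times\til X'$.
Hence the first two components of $\alpha$, together with $\ell$, form a
rational lift $\alpha_1$ of $\alpha$ to $\til Z$. Its composites with the
two maps are $\alpha_0$ and $\ell$. Thus
$[\ell]=[q][\alpha_1]=[q][\alpha_0]$.

\begin{step}
All rational lifts $\ell$ of an equivariant morphism $\varphi$, to whichever
model, give the same morphism $[\varphi]$ of~$\cL$.
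\end{step}

Choose a lift of $p$. The image of $i$ meets the smooth locus of
$V\times X$. By Lemmas~\ref{lem:smooth} and~\ref{lem:resolve}, $i$ has a
lift to the source of the chosen lift. The composite lifts $\id_X$. So $[p]$
has a right inverse.

Now apply Step~\ref{st:proj} to $\alpha=g$ and the rational lift $\ell p$ of
$qg$. We get
$$
[\ell][p]\;=\;[\ell p]\;=\;[q][g_0].
$$
The right hand side does not involve $\ell$. Composing with a right inverse
of $[p]$ proves the claim.

\begin{step}\label{st:rules}
In each of the following cases, $\alpha$, $\beta$ and $\beta\alpha$ are
liftable, and $[\beta\alpha]=[\beta][\alpha]$.
\begin{itemize}
\item[(a)] $\beta$ is liftable, and the image of $\alpha$ meets the smooth
locus.
\item[(b)] $\alpha$ and $\beta=q$ are as in Step~\ref{st:proj}, and
$\beta\alpha$ is liftable.
\item[(c)] $\alpha\colon V\times Z_1\to V\times Z_2$ and
$\beta\colon V\times Z_2\to V\times Z_3$ are $T$-equivariant morphisms
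over~$V$.
\end{itemize}
\end{step}

Case~(b) is Step~\ref{st:proj}. In the other cases it suffices to find
composable lifts. In case~(a), we lift $\alpha$ to the source of a lift of
$\beta$, using Lemma~\ref{lem:smooth}. In case~(c), let $x$ be the image of
the generic point under $\alpha$. Both $x$ and $\beta(x)$ lie over
$V^\circ$. Choose a model of $V\times Z_3$ that is an isomorphism near
$\beta(x)$. Then $\beta$ has a rational lift to it which is defined at $x$.
By Lemma~\ref{lem:resolve}~(ii), this becomes a lift on a model of
$V\times Z_2$ that is an isomorphism near $x$. The morphism $\alpha$ has a
rational lift to this model.

\begin{step}
With the notation of~\eqref{eq:factor}, the assignments $S(X):=\widehat X$
and $S(\varphi):=[q][g][i]$ define a quasi-inverse of~$\fX$.
\end{step}

The three factors are defined: $q$ and $i$ are liftable by
Lemma~\ref{lem:smooth}, and $g$ is liftable by~(c). If $\varphi$ is
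liftable, then so is $qg=\varphi p$, and (b) and~(a) give
\begin{equation}\label{eq:Slift}
S(\varphi)\;=\;[\varphi p][i]\;=\;[\varphi].
\end{equation}
In particular, $S$ preserves identities.

Let $\varphi'\colon X'\to X''$ be a second morphism. Write $\varphi'=q'g'i'$
and $\varphi'\varphi=q''g''i$ as in~\eqref{eq:factor}. The sources of $q$,
$q'$ and $q''$ are
$$
Z=V\times X\times X',\qquad Z'=V'\times X'\times X'',\qquad
Z''=V\times X\times X''.
$$
Consider the $T$-variety $V\times X\times Z'$, its projections $\beta$ to
$Z'$ and $\rho$ to $Z''$, and
$$
\alpha\colon Z\to V\times X\times Z',\qquad
(v,x,x')\mapsto(v,x,0,x',\varphi'(x')).
$$
Then $g'i'q=\beta\alpha$, $q'\beta=q''\rho$ and $\rho\alpha g=g''$.
Step~\ref{st:rules} yields
\begin{align*}
S(\varphi')S(\varphi)
&=[q'][g'i'q][g][i]&&\text{by (a)}\\
&=[q'][\beta][\alpha][g][i]&&\text{by (b)}\\
&=[q''][\rho][\alpha][g][i]&&\text{by (a)}\\
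&=[q''][g''][i]\;=\;S(\varphi'\varphi)&&\text{by (c).}
\end{align*}
So $S$ is a functor, and $\fX S\cong\id$ by construction. Each $\D$ is a
model of $\fX(\D)$, which gives an isomorphism $\D\cong S\fX(\D)$ in $\cL$.
By~\eqref{eq:Slift}, these isomorphisms are natural with respect to maps.
Hence they are natural with respect to inverses of modifications, and so
with respect to all morphisms of $\cL$. Thus $S\fX\cong\id$.

It remains to count fractions. Suppose that a morphism has a rational lift
to a model $\D_2$, and let $\D_1$ be any model of its source. Apply
Lemma~\ref{lem:resolve}~(i) to this rational lift and to the rational lift
of the identity to $\D_1$. By Lemma~\ref{lem:iso}, the morphism is then
given by a fraction $\D_1\to\D_2$. Now $\varphi=q\circ(gi)$, where $gi$ has
a rational lift to some model of $Z$, and $q$ has one to every model of
$X'$. So $\varphi$ is a product of two fractions. \qed

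\section{Divisorial fans}

In this section, we remove the assumption that the varieties be affine.

Let $Y$ be a normal projective variety. As in~\cite{AHS}, we admit
$\emptyset$ as a coefficient of a polyhedral divisor. Its \emph{locus} is
the complement of the prime divisors with empty coefficient. We speak of a
pp-divisor on $Y$ if the locus is semiprojective and the restriction to it
is a pp-divisor. The intersection of two pp-divisors is formed by
intersecting coefficients and tail cones.

\begin{definition}
A \emph{divisorial fan} on $Y$ is a finite nonempty set $\cS$ of
pp-divisors, closed under intersection, such that the natural morphisms
$\fX(\D_1\cap\D_2)\to\fX(\D_1)$ are open embeddings, along which the
\emph{charts} $\fX(\D)$ glue to a separated scheme~$\fX(\cS)$.
\end{definition}

Polyhedral criteria for open embeddings and for separatedness are given
in~\cite{AHS}. Our conventions differ from those of~\cite{AHS} in two
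points. We take $Y$ projective, which can be achieved by compactifying and
giving empty coefficients to the boundary. Moreover, we do not require the
complement of a locus to support a semiample divisor. The proof below makes
use of this freedom.

For $X=\fX(\cS)$, let $r\colon\til X\to X$ be the normalized closure of the
graph of $X\rat Y$. For $\D\in\cS$, the variety $\til X(\D)=\Spec\cA$ over
the locus is proper over $\fX(\D)$ and hence finite over $\fX(\D)\times Y$.
So it equals $r^{-1}(\fX(\D))$.

\begin{definition}
A \emph{map} $\cS\to\cS'$ consists of a morphism $\psi\colon Y\to Y'$, a
homomorphism $F\colon N\to N'$ and, for each $\D\in\cS$, a map over
$(\psi,F)$ from $\D$ to some member of $\cS'$, such that the resulting
morphisms $\til X(\D)\to\til X'$ agree on overlaps. We identify two such
collections if they define the same equivariant morphism
$\til X\to\til X'$. A map is a \emph{modification} if $\psi$ is birational,
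$F=\id$, all its members have $\lambda=\omega'$ and $f(\chi^u)=1$, and the
induced morphism $\fX(\cS)\to\fX(\cS')$ is an isomorphism.
\end{definition}

In other words, a modification modifies the base and refines the covering by
charts. By Corollary~\ref{cor:maps}, maps are the equivariant morphisms
$\til X\to\til X'$ that lie over a morphism $Y\to Y'$ and send each
$\til X(\D)$ into some~$\til X(\D')$.

\begin{theorem}\label{thm:fans}
The functor $\fX$ induces an equivalence from the category of divisorial
fans and maps, localized at the modifications, to the category of all normal
varieties with effective torus action and all equivariant morphisms. Every
morphism of the localized category is a product of two fractions.
\end{theorem}

We use Sumihiro's theorem~\cite{Su} that a $T$-variety is covered by
invariant affine open sets. We also use the following result of Raynaud and
Gruson \cite[Part~I, 5.7.11]{RG}. If a birational morphism of varieties
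$W\to C$ is an open embedding over a nonempty open set $U\subset C$, then
its strict transform under a suitable blow-up of $C$ with center outside $U$
is an open embedding. The construction below refines that of
\cite[Thm.~5.6]{AHS} by keeping control at one point.

\begin{proof}[Proof of Theorem~\ref{thm:fans}]
Define models and lifts as before, with divisorial fans in place of
pp-divisors. Lemma~\ref{lem:iso} holds by the first half of its proof, and
Lemma~\ref{lem:smooth} holds with the same proof. It remains to prove
Lemma~\ref{lem:resolve} for an arbitrary $T$-variety $X$. Its case $m=0$
gives the existence of models, and Section~\ref{sec:pf2} then applies word
for word.

\begin{step}
Construction of the base.
\end{step}

Choose a finite covering of $X$ by invariant affine open sets $X_i$, closed
under intersection, such that each $\varphi_j$ sends each $X_i$ into a chart
of $X'_j$. Choose pp-divisors $\D_i$ on bases $Y_i$ for the $X_i$. After
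adding principal polyhedral divisors, they all use the same functions
$\chi^u\in\K(X)$. Let $C$ be a projective variety with function field
$\K(X)^T$, and let $W_i$ be the closure of the graph of $Y_i\rat C$. By the
result of Raynaud and Gruson, a sequence of blow-ups $C'\to C$ turns the
strict transforms $W'_i$ of all $W_i$ into open subsets of~$C'$.

The $\ell_j$ induce rational maps $\psi_j$ from $C'$ to the projective bases
$Y'_j$. Let $Y$ be the normalized closure of the graph of
$(\psi_1,\dots,\psi_m)$, and let $L_i\subset Y$ be the preimage of $W'_i$.
Then $L_i\to Y_i$ is a modification.

Let $L_i^+\subset Y$ be the complement of the prime divisors that miss
$L_i$. By normality, the proper morphism $L_i\to\Spec\Gamma(L_i,\cO)$
extends to $L_i^+$. Hence $L_i$ is closed in $L_i^+$, and the two coincide.
So we may pull $\D_i$ back to $L_i$ and extend it by empty coefficients.
This gives a pp-divisor on $Y$ with locus $L_i$, again called~$\D_i$.

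\begin{step}
The $\D_i$ form a model as required in Lemma~\ref{lem:resolve}~(i).
\end{step}

For a prime divisor $P\subset Y$ and $v\in N_\Q$, consider the valuation of
$\K(X)$ given by
$$
\sum a_u\chi^u\;\mapsto\;\min_u\bigl(\ord_P(a_u)+\langle u,v\rangle\bigr).
$$
It has a center on $X_i$ if and only if $v$ lies in the coefficient of $P$
in $\D_i$. If $P$ meets $L_i$, this follows from semiampleness. If $P$
misses $L_i$, then $\ord_P$ has no center on $L_i$, and by properness it is
negative on some element of $\Gamma(L_i,\cO)$. The tail cones are described
in the same way, with the trivial valuation in place of $\ord_P$.

A valuation has at most one center on the separated scheme $X$. So
$X_i\cap X_k=X_l$ implies $\D_i\cap\D_k=\D_l$. Thus the $\D_i$ form a
divisorial fan for $X$. The $\psi_j$ are morphisms on $Y$, and
$\til X'_j\to X'_j\times Y'_j$ is finite. As in the affine case, the
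$\ell_j$ are therefore morphisms on $\til X$. By the choice of the covering,
they are maps.

\begin{step}
The choices can be made such that Lemma~\ref{lem:resolve}~(ii) holds.
\end{step}

We have $X^\circ=T\times Q$ and $X_i^\circ=T\times Q_i$, where the $Q_i$
cover $Q$. By Lemma~\ref{lem:split}, we may take $Y_i^\circ=Q_i$. Let
$U\subset Q$ be an affine open set with $x\in T\times U$, and take for $C$ a
projective compactification of~$U$.

The function $w$ is regular on $Y_i$ and invertible on $U$. So the part of
$W_i$ over $U$ is the closure of the graph in $Q_i\times U$. Since $Q$ is
separated, this is $Q_i\cap U$. Thus $W_i\to C$ is an open embedding over
$U$, and we may choose $C'\to C$ to be an isomorphism over~$U$.

Let $U_1\subset Y$ be the preimage of $U$. It is the normalized closure of
the graph of the $\psi_j|_U$. The map $Y_i\rat C'$ is the identity on
$Q_i\cap U$. So the preimage of $Q_i\cap U\subset Y_i$ in $L_i$ is its
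preimage in $U_1$. By Lemma~\ref{lem:split}, applied to each chart, we get
$r^{-1}(T\times U)=T\times U_1$. As in the affine case, this is the
normalized closure of the graph of $(\ell_1,\dots,\ell_m)$ over $T\times U$.
\end{proof}

\section{The number of fractions}\label{sec:ex}

In this section, we return to affine varieties and show that the bound in
Theorem~\ref{thm:loc} is sharp. We begin with the cases where one fraction
is enough.

\begin{proposition}\label{prop:one}
An equivariant morphism $\varphi\colon\fX(\D)\to X'=\fX(\D')$ is given by a
single fraction in each of the following cases:
\begin{enumerate}
\item its image meets the smooth locus of $X'$;
\item $\dim X'=\dim T'$;
\item $\dim X'\le2$.
\end{enumerate}
\end{proposition}

\begin{proof}
By the last paragraph of Section~\ref{sec:pf2}, we need a rational lift to
$\til X'$. In case~(i), this is Lemma~\ref{lem:smooth}. In case~(ii), $Y'$
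is a point and $\til X'=X'$. In case~(iii), either (i) applies or the image
is a closed point. Then any closed point of $\til X'$ above it lifts~$\xi$.
\end{proof}

Case~(i) includes the orbit dominating morphisms of~\cite{AIPSV}, because
the smooth locus is open and invariant. By (ii) and~(iii), the target in the
following example has the smallest possible complexity and dimension.

\begin{example}
Let $Y'$ be an elliptic curve with points $P_1,P_2$ such that the class of
$P_1-P_2$ has finite order $n\ge2$. Put $\sigma':=\Q^2_{\ge0}$ and
$$
\D'\;:=\;\bigl((1,1)+\sigma'\bigr)\otimes P_1+\bigl((0,-1)+\sigma'\bigr)\otimes P_2 .
$$
Then $\D'(u)=u_1P_1+u_2(P_1-P_2)$. So $\D'$ is a pp-divisor, and $X'$ is a
threefold with an action of $(\K^*)^2$. The quotient of $A'$ by the ideal of
all degrees with $u_1>0$ is a polynomial ring $\K[s]$, where
$\deg s=(0,n)$. Let $\varphi\colon X=\Spec\K[s]\to X'$ be the closed
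embedding, where $X$ carries the trivial torus.

The weak map of $\varphi$ is easy to write down. We have
$\lambda=\Q_{\ge0}\cdot(0,1)$, the variety $Y'_\lambda$ is a point,
$G(\lambda,z)=\K^*\cdot s^{\Z}$, and $f(s)$ is the coordinate of the line.

However, $\varphi$ is not liftable. Smooth curves have no nontrivial
modifications, so a lift would be a morphism $X\to\til X'$. A line maps
constantly to an elliptic curve, so its image would lie in a fiber of
$\pi'$. This fiber is an affine plane with coordinates $t_1,t_2$ of degrees
$(1,0)$ and $(0,1)$, and $s$ restricts to a scalar multiple of $t_2^n$. Then
$s$ would be an $n$-th power in $\K[s]$, which it is not. Thus $\varphi$ is
a product of two fractions, but not a fraction.
\end{example}

\begin{remark}
In this example, the orbit $\{t_1=0,\ t_2\ne0\}$ in a fiber of $\pi'$ has
the orbit lattice $\Z\cdot(0,1)$, whereas its image in $X'$ has the orbit
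lattice $\Z\cdot(0,n)$. So the equality of these lattices asserted in
\cite[Thm.~10.1~(i)]{AH} can fail. We have not used it. By
Proposition~\ref{prop:primes}, the lattice of an orbit in $X'$ is
$\deg G(\lambda,z)$, where $(\lambda,z)$ is the center of its closure.
\end{remark}

\end{document}
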